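# AT MOST TWO VOCAL TRACTS SHARE THE SAME ABSOLUTE PRESSURE AT THE LIPS

Claude

*Autonomous unpublished manuscript*

**Abstract**: We consider the recovery of the cross-sectional area of a vocal tract from the absolute value of the sound pressure at the lips. Aktosun, Machuca, and Sacks reduced this problem to a list of $M+1$ candidates, where the number $M$ of eligible resonances may be infinite. We prove that there are never more than two solutions of a given length, and that the sign of the slope at the lips always distinguishes them. An explicit inequality for the data decides whether there is one solution or two, and a closed formula converts either solution into the other. These results require only that the area and its reciprocal be integrable. We also find all solutions when the length is unknown. For radii with an integrable second derivative, we give necessary and sufficient conditions on the data and prove that both solutions depend on the data in a locally Lipschitz way.

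**Mathematics Subject Classification (2020):** 34A55, 35R30, 76Q05

**Keywords:** Inverse scattering, Webster horn equation, Phase retrieval, Shape of vocal tract

**Short title:** At most two vocal tracts

## 1. INTRODUCTION

While a vowel is sustained, the vocal tract behaves like a rigid tube running from the glottis at $x=0$ to the lips at $x=\ell$. Let $r(x)$ be its radius and $A(x)=\pi r(x)^2$ its cross-sectional area, and let $c$ and $\mu$ be the sound speed and the air density. At the wavenumber $k$, the pressure $P(k,x)$ obeys the Webster horn equation
$$(AP')'+k^2AP=0,\qquad 0<x<\ell, \tag{1.1}$$
with the boundary conditions
$$AP'\big|_{x=0}=-ic\mu k,\qquad AP'\big|_{x=\ell}=-(H+ikG)\,P(k,\ell). \tag{1.2}$$
A prime denotes the $x$-derivative. The first condition prescribes a unit volume velocity at the glottis, and the second describes the load at the lips. The outgoing-wave condition of [1,2] is the case $G=A(\ell)$, $H=A'(\ell)/2$, in which $H$ has the sign of $r'(\ell)$. We allow a general load and treat it as unknown.

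**Definition 1.1** A *tract* is a quadruple $T=(\ell,A,G,H)$, where $\ell>0$, $G>0$, $H\in\mathbf R$, and $A$ is a positive function with $A,1/A\in L^1(0,\ell)$. Areas that agree almost everywhere are identified.

(a) The tract is *matched* if $A$ has a left derivative at $\ell$, and $G=A(\ell)$, $H=A'(\ell)/2$.

(b) The tract is in *class* $\mathcal A$ if it is matched, $r$ is positive on $[0,\ell]$, and $r'$ is absolutely continuous there.

Class $\mathcal A$ is the class studied in [2]. Matched tracts also include the piecewise constant and piecewise linear areas used in practice.

The inverse problem is to recover $T$ from the absolute pressure $|P(k,\ell)|$, $k>0$. In class $\mathcal A$, Aktosun [1] solved it when an associated Schrödinger operator has no bound states. Aktosun, Machuca, and Sacks [2] showed that this means $r'(\ell)\ge0$. For $r'(\ell)<0$ they used [3] to construct one candidate for each of the $M$ eligible resonances, together with a test for the positivity of each candidate. They obtained no bound other than $M$ on the number that pass the test, and $M$ can be infinite. The later paper [4] treats a different boundary condition, that of a baffled piston. We know of no improvement of the bound in [2].

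We prove the following.

(i) The absolute pressure, the length, and the sign of $H$ determine the tract (Theorem 4.2). Thus the bound $M+1$ is replaced by $2$, which is optimal, and no smoothness is needed.

(ii) There are two solutions exactly when $H\neq0$ and $\beta(\ell+\Lambda)<2$, where $\beta$ and $\Lambda$ are computed from the data. The two solutions are related by a closed formula (Theorem 4.3).

(iii) If the length is unknown, the only further ambiguity is a cone attached at the lips, accompanied by a rescaling. If $H\neq0$, the absolute pressure and the single number $G$ determine everything, including the length (Theorem 4.4).

(iv) In class $\mathcal A$ we characterize the possible data and prove local Lipschitz stability (Theorems 5.1 and 5.2). We do not claim these two results for rougher tracts.

Several of our tools are classical. We use Krein's theory of strings [7,10]; for strings with a dissipative end see Arov [5] and Krein and Nudelman [12]. The transformation in Theorem 3.3 is a form of double commutation [9], which is also the Darboux transformation used in [2,3]. Theorem 5.1 is modeled on Korotyaev's characterization [11] of Dirichlet Jost functions. General constraints on the positions of antibound states appear in [11,16]. The main new observation is that positivity of the area forces the bound state to come from the imaginary resonance nearest the origin.

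The paper is arranged as follows. Section 2 expresses the pressure through an entire function $E$. Section 3 locates the zeros of $E$ and shows how to reflect one of them. Section 4 finds all solutions of the inverse problem. Section 5 treats existence, stability, and reconstruction, and Section 6 contains examples.

## 2. THE DIRECT PROBLEM

It is convenient to use the variable $s=ik$, and we write an overdot for the $s$-derivative. For $s\in\mathbf C$, let $u(s,x)$ and $w(s,x)$ be the absolutely continuous solution of
$$u'=w/A,\qquad w'=s^2Au,\qquad u(s,0)=1,\qquad w(s,0)=0. \tag{2.1}$$
Iteration shows that $u$ and $w$ are entire power series in $s^2$ with nonnegative coefficients. For real $s\ne0$ they are strictly increasing in $x$. Put
$$U(s):=u(s,\ell),\qquad Q(s):=w(s,\ell),\qquad m(s):=Q(s)/U(s),$$
$$E(s):=Q(s)+(H+Gs)\,U(s),\qquad W(s):=E(s)E(-s). \tag{2.2}$$
The functions $U$ and $Q$ are even and have no common zero. Since $U(0)=1$ and $Q(0)=0$, we have
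$$E(0)=H,\qquad \dot E(0)=G. \tag{2.3}$$

In class $\mathcal A$, the function $\varphi:=ru/r(0)$ solves
$$\varphi''=(q+s^2)\varphi,\qquad \varphi(s,0)=1,\qquad \varphi'(s,0)=h, \tag{2.4}$$
with $q=r''/r$ and $h=r'(0)/r(0)$. In that case
$$E(s)=\pi r(0)r(\ell)\,[\varphi'(s,\ell)+s\varphi(s,\ell)]=-i\pi r(0)r(\ell)\,e^{s\ell}F(is), \tag{2.5}$$
where $F$ is the Jost function of [2]. Thus positive zeros of $E$ are bound states, and negative zeros are imaginary resonances.

**Theorem 2.1** For every tract and every $k>0$, the problem (1.1)–(1.2) has a unique solution, and
$$P(k,\ell)=\frac{ic\mu k}{E(ik)},\qquad W(ik)=\frac{(c\mu k)^2}{|P(k,\ell)|^2}. \tag{2.6}$$
The values of $|P(k,\ell)|$ on any subset of $(0,\infty)$ with a finite accumulation point determine $W$, and hence also $|H|=\sqrt{W(0)}$.

PROOF: The numbers $U(ik)$ and $Q(ik)$ are real and not both zero, so $E(ik)\ne0$. Hence the homogeneous problem has only the trivial solution. The Wronskian $uAP'-wP$ is constant in $x$. It equals $-ic\mu k$ at $x=0$ and $-E(ik)P(k,\ell)$ at $x=\ell$. This gives (2.6). The last assertion holds because $W$ is entire. ∎

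The next theorem records two classical results in the form we need.

**Theorem 2.2** For every tract the following hold.

(a) The function $m(s)$, $s>0$, determines $\ell$ and $A$.

(b) The function $E$ has exponential type, it is of bounded type in $\operatorname{Re}s>0$, and
$$\limsup_{s\to+\infty}s^{-1}\log|E(s)|=\ell. \tag{2.7}$$

PROOF: (a) Let $\mathcal M$ be the mass function of a string on $[0,\infty)$ whose mass has bounded support. For $\lambda>0$, let $y$ be a nontrivial solution of $dy_\xi=\lambda y\,d\mathcal M$ that is constant beyond the support. Krein's uniqueness theorem [7,10] states that $-y(0)/y_\xi(0)$, as a function of $\lambda$, determines $\mathcal M$.

Take $\xi=\int_x^\ell dt/A$ and $\mathcal M(\xi)=\int_x^\ell A\,dt$, and continue $\mathcal M$ as a constant. At $\lambda=s^2$ the quotient above equals $1/m(s)$. Hence $m$ determines $\mathcal M$. We recover $\ell$ and $A$ from $\mathcal M_\xi=A^2$ and $\ell-x=\int_0^\xi\sqrt{\mathcal M_\xi}\,d\xi$.

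(b) Consider a canonical system with an integrable Hamiltonian $\mathcal H$. The entries of its monodromy matrix are of bounded type in the upper and lower half planes. By the Krein–de Branges formula, the nonconstant entries have exponential type $\int\sqrt{\det\mathcal H}$; see [6,15].

With $s=ik$, the pair $(u,w/k)$ solves such a system with $\mathcal H=\operatorname{diag}(A,1/A)$. So $U$ and $Q$ have exponential type $\ell$ and are of bounded type in $\operatorname{Re}s>0$. Since $U$ has nonnegative coefficients, $\limsup_{s\to+\infty}s^{-1}\log U(s)=\ell$. By (2.1),
$$0<m(s)<s^2\int_0^\ell A\,dx,\qquad s>0. \tag{2.8}$$
Now (2.7) follows from $E=(m+H+Gs)U$. ∎

## 3. THE ZEROS OF THE JOST FUNCTION

The data give the zeros of $E(s)E(-s)$. To recover $E$, we must decide to which factor each zero belongs.

**Proposition 3.1** For $s>0$ we have $0<s\,\dot m(s)<2m(s)$.

PROOF: By (2.1), $(u\dot w-\dot uw)'=2sAu^2$ and $(uw)'=w^2/A+s^2Au^2$. Integrating gives
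$$U^2\dot m=2s\int_0^\ell Au^2\,dx,\qquad U^2(2m-s\dot m)=2\int_0^\ell \frac{w^2}{A}\,dx .$$
Both right-hand sides are positive. ∎

**Theorem 3.2** Let $T$ be a tract and let $\gamma:=H/G$.

(a) Every nonreal zero of $E$ has negative real part.

(b) If $H\ge0$, then $E(s)>0$ for $s>0$. If $H=0$, the zero at $s=0$ is simple.

(c) If $H<0$, then $E$ has exactly one positive zero $\beta$. It is simple, $\beta<|\gamma|$, and $E$ has no zero in $[-\beta,\beta)$. In particular, $\beta$ is the smallest positive zero of $W$.

(d) If $H>0$, then $E$ has no zero in $[-\gamma,0]$. It has at most one zero in $[-2\gamma,-\gamma)$, counting multiplicity. It has a zero in $(-2\gamma,-\gamma)$ if and only if $m(2\gamma)<H$, or equivalently $W(2\gamma)<0$.

PROOF: (a) If $E(s)=0$, then $U(s)\neq0$. Integrating $(\bar uw)'$ gives
$$0=\bar UE=\int_0^\ell\frac{|w|^2}{A}\,dx+s^2\int_0^\ell A|u|^2\,dx+(H+Gs)|U|^2 .$$
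If $\operatorname{Im}s\neq0$, the imaginary part yields $2\operatorname{Re}s\int_0^\ell A|u|^2\,dx=-G|U|^2<0$.

(b) On $[0,\infty)$ the function $E/U=m+H+Gs$ has a positive derivative and increases from $H$ to $+\infty$. This proves (b).

(c) The same monotonicity gives exactly one positive zero $\beta$, and shows that it is simple. We have $G\beta=|H|-m(\beta)<|H|$. For $0\le s\le\beta$,
$$\frac{E(-s)}{U(s)}=m(s)+H-Gs\le m(\beta)+H=-G\beta<0 .$$
Hence $W$ has no zero in $[0,\beta)$.

(d) Let $n(s):=E(-s)/U(s)=m(s)+H-Gs$. Clearly $n>0$ on $[0,\gamma]$. By Proposition 3.1,
$$\frac{d}{ds}\,\frac{n(s)}{s^2}=-\frac{(2m-s\dot m)+(2H-Gs)}{s^3}<0,\qquad 0<s\le2\gamma .$$
So $n$ has at most one zero in $(0,2\gamma]$, and such a zero is simple. There is a zero in $(0,2\gamma)$ exactly when $n(2\gamma)=m(2\gamma)-H$ is negative. By (b), $W(2\gamma)$ has the sign of $n(2\gamma)$. ∎

We next reflect a real zero of $E$ through the origin. Working directly with the area avoids any smoothness assumption.

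**Theorem 3.3** Let $b\neq0$ be a real zero of $E$, and suppose that
$$\tilde G:=-G-\frac{2H}{b}>0. \tag{3.1}$$
Put $v(x):=u(b,x)/U(b)$ and
$$D(x):=G+2b\int_x^\ell Av^2\,dt,\qquad N(x):=D(x)+2b\,v(x)\int_0^xAv\,dt. \tag{3.2}$$
Then $N(\ell)=\tilde G$, and $D$ and $N$ are positive on $[0,\ell]$. Define
$$\tilde A:=\frac{G}{\tilde G}\Big(\frac ND\Big)^2A,\qquad \tilde T:=(\ell,\tilde A,\tilde G,-H). \tag{3.3}$$

(a) The quadruple $\tilde T$ is a tract with $\tilde E(s)=\dfrac{s+b}{s-b}\,E(s)$. In particular, $\tilde W=W$.

(b) If $T$ is matched, or in class $\mathcal A$, then so is $\tilde T$.

(c) The ratio $\tilde A/A$ is continuous and strictly monotone. It equals $G/\tilde G$ at $x=0$ and $\tilde G/G$ at $x=\ell$.

PROOF: Let $z:=Av'=b^2\int_0^xAv\,dt\ge0$. Then
$$N=D+\frac{2vz}{b},\qquad D'=-2bAv^2,\qquad N'=\frac{2z^2}{bA}. \tag{3.4}$$
From $E(b)=0$ and (3.1) we get
$$H=-\frac b2(G+\tilde G),\qquad z(\ell)=-H-Gb=\frac b2(\tilde G-G). \tag{3.5}$$
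Hence $N(\ell)=\tilde G$. If $b>0$, then $N\ge D\ge G$. If $b<0$, then $N$ decreases, so $D\ge N\ge\tilde G$. In both cases $D$ and $N$ are positive and $\tilde T$ is a tract. By (3.4), $(N/D)'$ has the sign of $b$. Since $N(0)=D(0)$, part (c) follows.

(a) Fix $s$ and put $J(x):=\int_0^xAuv\,dt$, so that $vw-zu=(s^2-b^2)J$. Define
$$X:=Du+2bvJ,\qquad Y:=w+\frac{2s^2zJ}{bD}.$$
Using (2.1) and (3.4), we find $AX'=Dw+2bzJ$. Therefore
$$A(X'N-XN')=D\Big[Nw-\frac{2z^2u}{b}+2bzJ\Big]=D\Big[Dw+\frac{2z}{b}(vw-zu)+2bzJ\Big]=D^2Y .$$
We also have
$$Y'=s^2A\Big(1+\frac{2vz}{bD}\Big)\Big(u+\frac{2bvJ}{D}\Big)=\frac{s^2ANX}{D^2}.$$
Thus $\tilde u:=X/N$ and $\tilde w:=(G/\tilde G)Y$ solve (2.1) with $\tilde A$ in place of $A$, including the initial conditions.

Write $J$ for $J(\ell)$. By (3.5),
$$Q=(s^2-b^2)J+\tfrac b2(\tilde G-G)U,$$
$$\tilde G\tilde U=GU+2bJ,\qquad \tilde G\tilde Q=GQ+s^2(\tilde G-G)J .$$
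Substituting these into $E=Q+(H+Gs)U$ and $\tilde E=\tilde Q+(-H+\tilde Gs)\tilde U$ gives
$$E=(s-b)\,[GU+(s+b)J],\qquad \tilde E=(s+b)\,[GU+(s+b)J].$$
This proves (a).

(b) Suppose $T$ is matched. Then $\tilde A(\ell)=\tilde G$. Since $A$ is left continuous at $\ell$, the formulas (3.4) hold at $x=\ell$ for the left derivatives. With (3.5) they give
$$\frac{\tilde A'(\ell)}2=\tilde G\Big[\frac HG+\frac{2z(\ell)^2}{bG\tilde G}+2b\Big]=\frac b2(G+\tilde G)=-H .$$
So $\tilde T$ is matched. In class $\mathcal A$, (3.4) shows that $D'$ and $N'$ are absolutely continuous, and hence so is $\tilde r'$. ∎

## 4. THE SOLUTION TO THE INVERSE PROBLEM

We say that two tracts *have the same data* if their absolute pressures agree on a subset of $(0,\infty)$ with a finite accumulation point. By Theorem 2.1, this is equivalent to $W_1=W_2$, and it implies $|H_1|=|H_2|$.

**Proposition 4.1** If $T_1$ and $T_2$ have the same data and $H_1H_2\ge0$, then $E_2(s)=e^{(\ell_2-\ell_1)s}E_1(s)$.

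PROOF: We have $H_1=H_2=:H$. By Theorem 3.2, the zeros of $E_j$, with their multiplicities, are read off from $W$ as follows.

If $H\ge0$, they are the zeros of $W$ in $\operatorname{Re}s<0$, together with a simple zero at $0$ when $H=0$. If $H<0$, they are the zeros of $W$ in $\operatorname{Re}s<0$ with $-\beta$ replaced by $\beta$, where $\beta$ is the smallest positive zero of $W$.

So $E_1$ and $E_2$ have the same zeros. Both are real entire functions of exponential type, and Hadamard's theorem gives $E_2=Ce^{ts}E_1$ with $C$ and $t$ real. The equality $W_1=W_2$ gives $C^2=1$. Both functions are positive for large positive $s$, so $C=1$. Finally, (2.7) gives $t=\ell_2-\ell_1$. ∎

**Theorem 4.2** Two tracts with the same length, the same data, and $H_1H_2\ge0$ are identical. In particular, a matched tract of known length is determined by the absolute pressure and the sign of $r'(\ell)$.

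PROOF: By Proposition 4.1 the two tracts have the same $E$. This function determines $H$ and $G$ by (2.3). It then determines
$$U(s)=\frac{E(s)-E(-s)}{2Gs},\qquad Q=E-(H+Gs)U.$$
Now apply Theorem 2.2(a). ∎

To count the solutions when $H\ne0$, we define two numbers that depend only on the data:
$$\beta:=\inf\{s>0:W(s)=0\}\in(0,\infty],\qquad \Lambda:=\frac1\pi\int_0^\infty\log\frac{W(ik)}{W(0)}\,\frac{dk}{k^2}. \tag{4.1}$$
The integral converges absolutely by Theorem 2.2(b) and because $W$ is even.

**Theorem 4.3** Let $T$ be a tract. Call a *solution* any tract with the same length $\ell$ and the same data as $T$.

(a) If $H=0$, then $T$ is the only solution.

(b) If $H\neq0$, there is exactly one solution $T_+$ with $H_+>0$, and
$$G_+=|H|\,(\ell+\Lambda)>|H|/\beta. \tag{4.2}$$

(c) If $H\ne0$, a solution $T_-$ with $H_-<0$ exists if and only if
$$\beta\,(\ell+\Lambda)<2, \tag{4.3}$$
or equivalently $W\big(2/(\ell+\Lambda)\big)<0$. It is then unique, and
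$$G_-=2|H|/\beta-G_+<|H|/\beta.$$
Formula (3.3) takes $T_+$ to $T_-$ with $b=-\beta$, and $T_-$ to $T_+$ with $b=\beta$.

(d) If $T$ is matched, or in class $\mathcal A$, then so is every solution.

PROOF: Part (a) and the uniqueness claims follow from Theorem 4.2.

(b) If $H>0$, take $T_+=T$. If $H<0$, Theorem 3.2(c) gives $E(\beta)=0$ and $G<|H|/\beta$. So (3.1) holds with $b=\beta$, and Theorem 3.3 produces $T_+$.

The function $E_+$ is entire, is of bounded type in $\operatorname{Re}s>0$, and has no zero in $\operatorname{Re}s\ge0$. Its Nevanlinna factorization [6], together with (2.7), gives
$$\log\frac{E_+(s)}{|H|}=\ell s+\frac s\pi\int_0^\infty\log\frac{W(ik)}{W(0)}\,\frac{dk}{k^2+s^2},\qquad s>0 .$$
Divide by $s$ and let $s\to0$. By (2.3) and dominated convergence, $G_+/|H|=\ell+\Lambda$. Theorem 3.2(b),(d) shows that $\beta>|H|/G_+$, which completes (4.2).

(c) Suppose $T_-$ exists. By the argument in (b) and uniqueness, its transform with $b=\beta$ is $T_+$. Thus $G_++G_-=2|H|/\beta$. Since $G_->0$, we obtain (4.3).

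Conversely, suppose (4.3) holds. Then $W(\beta)=0$ and $E_+(\beta)>0$, so $E_+(-\beta)=0$. Condition (3.1) for $T_+$ with $b=-\beta$ is exactly (4.3), so Theorem 3.3 produces $T_-$. The equivalent form of (4.3) is Theorem 3.2(d) applied to $T_+$, for which $\gamma=1/(\ell+\Lambda)$.

(d) This follows from (a)–(c) and Theorem 3.3(b). ∎

In the terminology of [2], every eligible resonance other than $k=-i\beta$ is inadmissible, and that one is admissible exactly when (4.3) holds. By Theorem 3.3(c), the tract $T_-$ is wider than $T_+$ at the glottis and narrower at the lips, and the two profiles cross exactly once. By (2.8) and Theorem 3.2(d), a tract with $H>0$ has a second solution whenever $4H\int_0^\ell A\,dx\le G^2$.

We now let the length vary. For $t\ge0$ with $\lambda:=1+tH/G>0$, define the *conical extension* $T^t:=(\ell+t,A^t,\lambda G,H)$ by
$$A^t(x):=\frac1\lambda\begin{cases}A(x),&0<x<\ell,\\ G\,[1+(H/G)(x-\ell)]^2,&\ell\le x\le\ell+t.\end{cases}$$
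A tract is *reduced* if it is not of the form $T^t$ with $t>0$. In class $\mathcal A$ this means that $r$ is not linear on any interval ending at the lips.

**Theorem 4.4** Let $T_1$ and $T_2$ be tracts with $\ell_1\le\ell_2$.

(a) If $H_1H_2\ge0$, they have the same data if and only if $T_2=T_1^{\ell_2-\ell_1}$.

(b) If they have the same data and $T_2$ is reduced, then $\ell_1=\ell_2$.

(c) If they have the same data, $H_1\neq0$, and $G_1=G_2$, then $T_1=T_2$.

PROOF: (a) We first show that $E^t(s)=e^{ts}E(s)$. The function $u$ is unchanged when $A$ is multiplied by a constant. On the cone, put $\psi:=[1+\gamma(x-\ell)]u$ with $\gamma=H/G$. Then $\psi''=s^2\psi$, so $e^{-sx}(\psi'+s\psi)$ is constant. The quantity $G(\psi'+s\psi)$ equals $E(s)$ at $x=\ell$ and $E^t(s)$ at $x=\ell+t$. This proves the identity, so $T^t$ and $T$ have the same data.

Conversely, suppose the data agree, and let $t=\ell_2-\ell_1$. Proposition 4.1 and (2.3) give
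$$G_2=G_1+tH_1. \tag{4.4}$$
So $\lambda=G_2/G_1>0$, the extension $T_1^t$ is defined, and it equals $T_2$ by Theorem 4.2.

(b) Suppose $\ell_1<\ell_2$. By (a), it suffices to find a tract of length $\ell_1$ with the same data and with $H=H_2$. If $H_2\ge0$, Theorem 4.3(a),(b) applied to $T_1$ provides one. If $H_2<0$, then (4.3) holds for $\ell_2$ and hence for $\ell_1$, so Theorem 4.3(c) provides one.

(c) By Theorem 4.3(b),(c), $H_j$ has the sign of $G_j-|H_j|/\beta$. Hence $H_1=H_2$. Then (4.4) gives $\ell_1=\ell_2$, and Theorem 4.2 applies. ∎

## 5. EXISTENCE, STABILITY, AND RECONSTRUCTION

In this section $\ell$ is fixed and the tracts are in class $\mathcal A$. Let $P_\infty>0$, $\alpha\ge0$, and let $\sigma\in L^1(0,2\ell)$ be real. Put
$$S(k):=\int_0^{2\ell}\sigma(t)\sin kt\,dt,\qquad \Delta(k):=k^2+\alpha^2+kS(k). \tag{5.1}$$
We call the triple $(P_\infty,\alpha,\sigma)$ *feasible* if $\inf_{k>0}\Delta(k)/k^2>0$.

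We use the following case of the Gel'fand–Levitan theorem [8], in the form due to Levitan and Gasymov [13]; see also [14]. Let $\rho$ be positive, bounded, and continuous on $(0,\infty)$. Suppose that
$$\Phi(x):=\frac2\pi\int_0^\infty[\rho(k)-1]\cos kx\,dk$$
converges boundedly and is locally absolutely continuous on $[0,\infty)$. Let $\Omega(x,y):=\frac12[\Phi(x+y)+\Phi(|x-y|)]$. Then, for each $x>0$, the equation
$$K(x,y)+\Omega(x,y)+\int_0^xK(x,t)\,\Omega(t,y)\,dt=0,\qquad 0<y<x, \tag{5.2}$$
has a unique solution in $L^2(0,x)$. The function
$$\varphi(s,x)=\cosh sx+\int_0^xK(x,y)\cosh sy\,dy \tag{5.3}$$
solves (2.4) on the half line for some real locally integrable $q$ and some real $h$. Moreover, $\frac2\pi\rho(k)\,dk$, placed at the energies $k^2$, is a spectral measure for that problem.

**Theorem 5.1** A function $p$ on $(0,\infty)$ is the absolute pressure of a tract of length $\ell$ in class $\mathcal A$ if and only if
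$$p(k)=\frac{P_\infty\,k}{\sqrt{\Delta(k)}} \tag{5.4}$$
for a feasible triple. The triple is then unique, $|H|=c\mu\alpha/P_\infty$, and
$$W(s)=\Big(\frac{c\mu}{P_\infty}\Big)^2\Big[\alpha^2-s^2-s\int_0^{2\ell}\sigma(t)\sinh st\,dt\Big]. \tag{5.5}$$
In particular, the functions $1/p^2$ form a convex cone.

PROOF: *Necessity.* For integrable $q$, the solution of (2.4) has the form (5.3) with a continuous kernel [14]. Integrate the identity $[e^{-sx}(\varphi'+s\varphi)]'=e^{-sx}q\varphi$ and insert (5.3). By (2.5),
$$\frac{e^{-s\ell}E(s)}{\pi r(0)r(\ell)}=s+\zeta(s),\qquad \zeta(s)=h_0+\int_0^{2\ell}g(t)e^{-st}\,dt,$$
with a real constant $h_0$ and a real integrable $g$. Hence
$$|ik+\zeta(ik)|^2=k^2-2k\int_0^{2\ell}g(t)\sin kt\,dt+|\zeta(ik)|^2 .$$
The autocorrelation of $g$ is supported in $[-2\ell,2\ell]$. So, for some real integrable $g_1$,
$$|\zeta(ik)|^2=\zeta(0)^2+\int_0^{2\ell}g_1(t)(\cos kt-1)\,dt=\zeta(0)^2-k\int_0^{2\ell}\Big(\int_t^{2\ell}g_1\Big)\sin kt\,dt .$$
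With (2.6), this gives (5.4) for $P_\infty=c\mu/(\pi r(0)r(\ell))$ and $\alpha=|\zeta(0)|$.

The function $\Delta/k^2$ is positive for $k>0$ and tends to $1$ at infinity. By (2.3), it has a positive or infinite limit at $0$. So the triple is feasible. Formula (5.5) follows from (2.6). The triple is unique because $P_\infty=\lim_{k\to\infty}p(k)$ and the sine transform is injective.

*Sufficiency.* Let a feasible triple be given, and let $\mathcal F$ be the algebra of Fourier transforms of functions in $L^1(\mathbf R)$.

*Step 1: factorization.* The even function
$$\Theta(k):=\frac{\Delta(k)}{k^2+\alpha^2}=1+\frac{kS(k)}{k^2+\alpha^2}$$
is bounded below by a positive constant, and $\Theta-1\in\mathcal F\cap L^2$. For $\alpha>0$ the last assertion holds because $k/(k^2+\alpha^2)\in\mathcal F\cap L^2$. For $\alpha=0$ it holds because $S(k)/k=\int_0^{2\ell}\big(\int_t^{2\ell}\sigma\big)\cos kt\,dt$.

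By the Wiener–Lévy theorem, $\log\Theta$ is the Fourier transform of a real even function $\omega\in L^1\cap L^2$. Put
$$f(s):=(s+\alpha)\exp\int_0^\infty\omega(t)e^{-st}\,dt,\qquad \operatorname{Re}s\ge0 .$$
Then $f(ik)f(-ik)=\Delta(k)$ and $f(0)=\alpha$. The function $f(s)/(s+\alpha)$ and its reciprocal are bounded in the right half plane, and each differs from $1$ by an element of the Hardy space $H^2$.

The formula $f(-s):=\Delta(is)/f(s)$ continues $f$ to an entire function. When $\alpha=0$ there is no singularity at the origin, because $\Delta$ has a double zero there. By (5.1),
$$|f(s)|\le C(1+|s|),\qquad |f(-s)|\le C(1+|s|)e^{2\ell\operatorname{Re}s},\qquad \operatorname{Re}s\ge0. \tag{5.6}$$

*Step 2: the potential.* Let $\rho:=k^2/\Delta$. The odd function
$$k(\rho-1)=-\frac{\alpha^2k+k^2S}{k^2+\alpha^2}\cdot\frac1\Theta$$
lies in $\mathcal F$ by Wiener's lemma. It therefore equals $\int_0^\infty\chi(t)\sin kt\,dt$ with $\chi\in L^1$. Dirichlet's integral gives $\Phi(x)=\int_x^\infty\chi\,dt$, with bounded convergence. So the Gel'fand–Levitan theorem provides $K$, $\varphi$, $q$, and $h$.

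*Step 3: the support of the potential.* Fix $x\ge\ell$ and put
$$\phi(s):=\frac{f(s)e^{sx}-f(-s)e^{-sx}}{2s}.$$
This function is even and entire, and by (5.6) it has exponential type at most $x$. By Step 1, $\phi(ik)-\cos kx\in L^2(\mathbf R)$. The Paley–Wiener theorem gives
$$\phi(ik)=\cos kx+\int_0^xK_1(y)\cos ky\,dy,\qquad K_1\in L^2(0,x).$$
Also $s/f(s)-1\in H^2$, so it is the Laplace transform of a real $\eta\in L^2(0,\infty)$. Hence, in the $L^2$ sense,
$$\rho(k)\phi(ik)-\cos kx=\operatorname{Re}\Big[\Big(\frac{ik}{f(ik)}-1\Big)e^{-ikx}\Big]=\int_0^\infty\eta(t)\cos k(x+t)\,dt .$$
The inverse cosine transform of the right-hand side vanishes on $(0,x)$. The left-hand side equals
$$(\phi-\cos kx)+(\rho-1)\cos kx+(\rho-1)(\phi-\cos kx),$$
and its inverse cosine transform is the left-hand side of (5.2) with $K_1$ in place of $K(x,\cdot)$.

By uniqueness, $K_1=K(x,\cdot)$. Thus $\varphi(s,x)=\phi(s)$ for every $x\ge\ell$. It follows that $q=0$ beyond $\ell$ and that
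$$\varphi'(s,\ell)+s\varphi(s,\ell)=f(s)e^{s\ell}.$$

*Step 4: the radius.* The selfadjoint half-line operator defined by $q$ and $h$ has no negative spectrum. By Sturm's oscillation theorem, $\varphi(0,x)>0$ for all $x\ge0$. Therefore
$$r_+(x):=\sqrt{\frac{c\mu}{\pi P_\infty\,\varphi(0,\ell)}}\;\varphi(0,x) \tag{5.7}$$
defines a tract in class $\mathcal A$. By (2.5), it has $E(s)=(c\mu/P_\infty)f(s)e^{s\ell}$. So its absolute pressure is (5.4), and $H=c\mu\alpha/P_\infty\ge0$. ∎

Let $\mathcal D$ be the set of feasible triples, with the metric of $\mathbf R^2\times L^1(0,2\ell)$. Let $\mathcal D_-\subset\mathcal D$ consist of those for which a solution with $H\le0$ exists, and denote its radius by $r_-$. By Theorem 4.3, $\mathcal D_-$ consists of the triples with $\alpha=0$, where $r_-=r_+$, and those satisfying (4.3).

**Theorem 5.2** The set $\mathcal D_-$ is relatively open in $\mathcal D$. The maps $r_+:\mathcal D\to C[0,\ell]$ and $r_-:\mathcal D_-\to C[0,\ell]$ are locally Lipschitz.

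PROOF: A variation $\delta\sigma$ produces a variation $\delta S$ with
$$|\delta S(k)/k|\le C\|\delta\sigma\|_1/(1+k).$$
Consequently, on a small ball about a feasible triple, intersected with $\alpha\ge0$, we have $\Delta\ge\varepsilon(k^2+\alpha^2)$ for some $\varepsilon>0$. On that convex set we also have $|1-\rho^2|\le C/(1+k)$.

Write $\rho-1=-S/k+R$. The first variation of $R$ is
$$\delta R=-\frac{2\alpha k^2}{\Delta^2}\,\delta\alpha+(1-\rho^2)\frac{\delta S}{k}.$$
Its norm in $L^1(0,\infty)$ is at most $C(|\delta\alpha|+\|\delta\sigma\|_1)$. The term $-S/k$ contributes $-\int_x^{2\ell}\sigma\,dt$ to $\Phi(x)$ for $x\le2\ell$. Hence $\Omega\in C([0,\ell]^2)$ is a Lipschitz function of the triple.

On $L^2(0,\ell)$ the operator $\Omega$ is compact. The operator $I+\Omega$ is positive definite, because $\rho>0$. So $I+\Omega$ and its compressions to the spaces $L^2(0,x)$ have a common positive lower bound, locally uniformly in the triple. By (5.2), $K$ is locally Lipschitz in the supremum norm. By (5.3) and (5.7), so is $r_+$.

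It follows that the quantities $A\in C[0,\ell]$, $G$, and $H$ belonging to $r_+$ are locally Lipschitz. The function $E(s)$ depends smoothly on $(s,A,G,H)$. At a point of $\mathcal D_-$ it has a simple zero at $b=-\beta$ if $\alpha>0$, by Theorem 3.2(d), and at $b=0$ if $\alpha=0$. The implicit function theorem continues this zero to a Lipschitz function $b$ of the triple, with $b=0$ exactly when $\alpha=0$.

The expressions (3.2) depend smoothly on $(b,A,G)$, also at $b=0$, where $N=D=G$. So $D$ and $N$ stay positive nearby. Formula (3.3), with $\tilde G=N(\ell)$, then gives the solution with $H\le0$ at all nearby triples, and it gives it as a Lipschitz function. ∎

These results lead to a reconstruction of all solutions that requires no analytic continuation of the data. It extends the algorithm in Section 5 of [2] to the case $r'(\ell)<0$.

(a) Compute $r_+$ from (5.2), (5.3), and (5.7) with $\rho=p^2/P_\infty^2$, or by the time-domain method of [2]. Let $G$, $H$, $\gamma$, and $m$ refer to $r_+$.

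(b) If $H=0$ or $m(2\gamma)\ge H$, then $r_+$ is the only solution.

(c) Otherwise, find the only root $\beta$ of $m(s)=Gs-H$ in $(\gamma,2\gamma)$. The only other solution is given by (3.3) with $b=-\beta$.

## 6. EXAMPLES

The first example is taken from [2]. It shows that the bound of two solutions is attained.

**Example 6.1** Let $\sigma=0$ and $\alpha>0$. Then $W$ is a multiple of $\alpha^2-s^2$, so $\beta=\alpha$ and $\Lambda=1/\alpha$. Condition (4.3) becomes $\alpha\ell<1$. The radius $r_+$ is a multiple of $1+\alpha x$. With $b=-\alpha$, formula (3.2) gives $N/D=(1-\alpha x)/(1+\alpha x)$, so $r_-$ is a multiple of $1-\alpha x$.

The next example shows that Theorem 4.3 can reduce infinitely many candidates to two. That infinitely many imaginary resonances can occur was observed by Zworski [17].

**Example 6.2** Let $0<\alpha\ell<1$ and $\sigma(t)=\varepsilon\cos\log(2\ell-t)$. For small $\varepsilon>0$ the triple is feasible, and it lies in $\mathcal D_-$ by Example 6.1 and Theorem 5.2. So there are exactly two solutions.

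On the other hand, (5.5) gives, as $s\to+\infty$,
$$\Big(\frac{P_\infty}{c\mu}\Big)^2e^{-2\ell s}\,W(s)=-\frac\varepsilon2\operatorname{Re}\big[\Gamma(1+i)\,s^{-i}\big]+O\big(s^2e^{-2\ell s}\big).$$
The same error bound holds after differentiation. Hence $W$ has infinitely many positive zeros $\beta_j$ with $\dot W(\beta_j)<0$. At these, $E_+(-\beta_j)=0$ and $\dot E_+(-\beta_j)>0$. By (2.5), this is the eligibility condition (4.7) of [2]. Thus $M=\infty$.

The last example lies outside class $\mathcal A$.

**Example 6.3** Let $A\equiv A_0$ be constant, with a load satisfying $H>0$ and $G\ne A_0$. Here $m(s)=A_0\,s\tanh s\ell$. By Theorems 3.2(d) and 4.3, a second solution exists exactly when
$$2A_0\tanh(2H\ell/G)<G.$$
For $t>0$, the extension $T^t$ is a matched tract made of a cylinder, a jump in area, and a cone. It has the same data as $T$. By (4.2) and (4.3), it has a second solution of its own length exactly when $t<2/\beta-G/H$.
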